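\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[The boundary of Calabi-Yau moduli spaces]{Tyurin degenerations, Shimura varieties and the boundary of Calabi-Yau moduli spaces}
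\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A degeneration of Calabi-Yau manifolds determines a Calabi-Yau variety of lower dimension, its source. We prove that along every boundary component of a Calabi-Yau moduli space the source varies with the largest number of moduli that its transcendental Hodge structure allows. This holds in all dimensions, with no assumption on the singularities of the degenerate fibres. It follows that, up to finite covers, the Baily-Borel boundary of the moduli space of any Calabi-Yau threefold is a union of entire Shimura varieties. We deduce that the boundary component containing a Tyurin degeneration reaches a maximal degeneration if and only if its very general K3 surface has a Dolgachev-Nikulin mirror lattice.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the relationship between the moduli of a Calabi-Yau manifold and the moduli of the smaller Calabi-Yau varieties that appear when it degenerates. Here a \emph{Calabi-Yau manifold} is any smooth complex projective variety with trivial canonical bundle.

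The basic example is a \emph{Tyurin degeneration} \cite{Tyu}, in which a Calabi-Yau manifold $V$ breaks into two quasi-Fano varieties meeting along a common anticanonical divisor $Z$. Doran, Harder and Thompson \cite{DHT} conjecture that the mirror of $V$ is then fibred by mirrors of $Z$. Their Hodge-theoretic evidence for threefolds assumes that the Tyurin locus in moduli contains a point of maximally unipotent monodromy. They also observe that this can fail: in their example \cite[Example 6.1]{DHT} the locus is a point, and $Z$ is a K3 surface of Picard rank $20$, which has no mirror.

An arbitrary degeneration has a substitute for $Z$, namely a minimal stratum in the central fibre of a minimal model. Following Koll\'ar \cite{Kol16}, we call it the \emph{source}. Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} have constructed a Baily-Borel compactification of every moduli space of Calabi-Yau manifolds. Its boundary records the transcendental part $T(Z)$ of the middle cohomology of the source. By a \emph{boundary component} we mean an irreducible component of the locus where the source has dimension at most $m$, for some $m<\dim V$.

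For abelian varieties, the boundary components are themselves entire moduli spaces of abelian varieties. For K3 surfaces they are entire modular curves, and points. Both facts come from the symmetry of the period domain \cite{BB}. In higher weight the moduli space is a transcendental subvariety of large codimension in the period domain, and it is not clear that the source has to move at all. Which deformations of a source are again sources? Our main result says that the only constraint is the evident one from Hodge theory.

\begin{theorem}\label{thm:A}
Consider a polarized family of Calabi-Yau manifolds whose image in moduli has codimension $c$. Let $Y$ be one of its boundary components, let $Z$ be a source at a very general point of $Y$, and put $m=\dim Z$. Then
\[h^{m-1,1}(T(Z))-c\ \le\ \dim Y\ \le\ h^{m-1,1}(T(Z)).\]
\end{theorem}

We call the family \emph{complete} if $c=0$. For a complete family with smooth sources, the theorem means that every small deformation of $Z$ along which $T(Z)$ remains a Hodge substructure is a source (Corollary \ref{cor:deform}). For sources of small dimension it determines the boundary component.

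\begin{theorem}\label{thm:B}
Let $Y$ be a boundary component of a complete family of Calabi-Yau manifolds of any dimension, with very general source $Z$.
\begin{enumerate}
\item If $Z$ is an elliptic curve, then $Y$ and the compactified modular curve have a common finite cover.
\item If $Z$ is a surface, then $Y$ has a common finite cover with the Baily-Borel compactification of the orthogonal Shimura variety of $T(Z)$. In particular $\dim Y=\rank T(Z)-2$.
\end{enumerate}
\end{theorem}

Say that a degeneration of $n$-folds is \emph{maximal} if its monodromy logarithm satisfies $N^n\ne0$. The next result shows that the coincidence in the example of \cite{DHT} is an instance of a general rule.

\begin{theorem}\label{thm:C}
Suppose that a Calabi-Yau threefold has a projective algebraic degeneration whose source is a K3 surface $Z$, for instance a Tyurin degeneration. Let $Y$ be a boundary component of a complete family which contains this degeneration, and let $Z'$ be the K3 surface at a very general point of $Y$.
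\begin{enumerate}
\item The dimension of $Y$ is $20-\rho(Z')$, which is at least $20-\rho(Z)$.
\item The component $Y$ contains a maximal degeneration if and only if $T(Z')$ has a nonzero isotropic vector, that is, if and only if $Z'$ has a Dolgachev-Nikulin mirror lattice.
\item If $\rho(Z)\le17$, then $Y$ contains a maximal degeneration.
\end{enumerate}
\end{theorem}

When the central fibre is a $d$-semistable normal crossing variety, one can try to move its strata by the logarithmic deformation theory of Kawamata and Namikawa \cite{KN}, which has been extended to toroidal crossings in \cite{CLM,FFR}. For K3 surfaces, deformations of the central fibre are studied in \cite{FS,AE}. From dimension three onwards, minimal models need not be of this kind, and the degenerations that are not of Tyurin type are also the difficult ones in the physics literature \cite{HMWW}. Our argument does not deform the central fibre.

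The closest earlier work is \cite{BFMT}. From it we take the semiampleness of the Hodge bundle and the Hodge-theoretic description of sources. The upper bound in Theorem \ref{thm:A} is already contained there. So are the local period maps that we use, which build on ideas of Green, Griffiths and Robles \cite{GGR}. The new statement is the lower bound. We prove it by a maximum principle. If it failed, some period would have derivative bounded below in the Weil-Petersson metric, while vanishing to second order along $Y$. From such a period we build a function that has a local maximum at which its Levi form has a positive eigenvalue.

\medskip

The paper is organized as follows. In Section \ref{sec:setup} we recall the necessary Hodge theory and restate Theorem \ref{thm:A} for abstract variations. In Section \ref{sec:periods} we construct periods near a fibre of the map to the Baily-Borel compactification, and prove the estimate that controls their derivatives. Section \ref{sec:max} contains the maximum principle. In Section \ref{sec:moduli} we return to geometry and prove Theorem \ref{thm:B}. Finally, Section \ref{sec:three} treats threefolds and discusses the limits of the method.

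\section{Setup and preliminary results}\label{sec:setup}

\subsection{Calabi-Yau variations}

\begin{definition}
A \emph{Calabi-Yau variation} of weight $n$ is a polarized integral variation of Hodge structure $(\HH,Q)$ on a smooth irreducible quasi-projective variety $S$, with $h^{n,0}=1$ and $h^{a,b}=0$ unless $a,b\ge0$. Its Gauss-Manin connection induces a map
\[\theta\colon T_S\longrightarrow\Hom(H^{n,0},H^{n-1,1}).\]
The \emph{defect} $\df(\HH)$ is $h^{n-1,1}$ minus the generic rank of $\theta$.
\end{definition}

The primitive middle cohomology of a polarized family of Calabi-Yau manifolds is a Calabi-Yau variation. Contraction with the volume form identifies $\theta$ with the Kodaira-Spencer map. Since deformations are unobstructed, the defect is the number $c$ of Theorem \ref{thm:A}.

We will always make the following assumptions.
\begin{itemize}
\item The monodromy of $\HH$ is trivial modulo some integer at least $3$. Hence no monodromy operator has a nontrivial root of unity as an eigenvalue.
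\item There is a smooth projective compactification $\Sb$ such that $\Sb\setminus S$ is a simple normal crossing divisor. The local monodromy is then unipotent.
\item The Hodge line bundle $\lambda=F^n$ of the Deligne extension to $\Sb$ is semiample.
\end{itemize}
The first two are arranged by a finite \'etale cover and resolution of singularities. The third then holds for every family of Calabi-Yau manifolds, by \cite[Theorem 1.5 and Corollary 1.8]{BFMT}. Let
\[\beta\colon\Sb\longrightarrow B\]
be the morphism with connected fibres, onto a normal projective variety, defined by a power of $\lambda$. For a complete family, $B$ is a finite cover of the Baily-Borel compactification of the moduli space.

If $\Omega$ is a local generator of $\lambda$ on $S$ and $\xi$ is a tangent vector, then the Hodge norm satisfies
\begin{equation}\label{eq:curv}
\partial\bar\partial\log\|\Omega\|^2(\xi,\bar\xi)=-\frac{\|\theta(\xi)\Omega\|^2}{\|\Omega\|^2}.
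\end{equation}
This curvature form computes the intersection numbers of $\lambda$ on $\Sb$ \cite[Section 5]{CKS}, \cite[Section 5]{Kol85}. Therefore
\begin{equation}\label{eq:rank}
\dim B=\text{the generic rank of }\theta.
\end{equation}

\subsection{Limits}\label{sec:limits}

Let $p\in\Sb$, and choose coordinates $s_1,\dots,s_d$ at $p$ in which the boundary is $s_1\cdots s_r=0$. Let $H$ be a nearby fibre of $\HH_\QQ$, let $N_1,\dots,N_r$ be the monodromy logarithms, and let $(H,W,F)$ be the limit mixed Hodge structure \cite{Sch,CK82}. The line $F^n$ has type $(n,k)$ for some $0\le k\le n$. We call $k=k(p)$ the \emph{depth} of $p$. It equals $n$ exactly when $(\sum N_j)^n\neq0$.

By duality, the line $\Gr^0_FH_\CC$ has type $(0,m)$, where $m=n-k$. A mixed Hodge substructure has $\Gr_F^0\ne0$ if and only if it contains the $(0,m)$ summand of the Deligne splitting. There is therefore a smallest rational mixed Hodge substructure
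\[I_p\subset H\]
with $\Gr^0_FI_p\neq0$. Each $N_j$ has type $(-1,-1)$, so $I_p\subset\ker N_j$. In particular $I_p$ and its mixed Hodge structure do not depend on the coordinates.

The proper substructures of $I_p$ have $\Gr^0_F=0$, and so does their sum. Hence $I_p$ has a unique simple quotient, which we denote by $T_p$. It is pure of weight $m$, with $h^{m,0}=1$. Equivalently, $T_p$ is the unique composition factor of the limit mixed Hodge structure with $\Gr_F^0\neq0$.

Under a morphism of bases, the limit mixed Hodge structure of the pulled-back variation at a point is isomorphic to the one at its image. So $T_p$ is preserved by pullback.

Now let $S'$ be a stratum of $\Sb$, by which we mean a connected component of the locus lying on a given set of boundary divisors and on no others. We use the following standard facts \cite{CK82,CKS,Kas86}.
\begin{itemize}
\item The spaces $\bigcap_j\ker N_j$ form an admissible graded-polarizable variation of mixed Hodge structure $\KK$ on $S'$.
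\item Its canonical extension to $\Sb'$ is a filtered subbundle of the restriction of the canonical extension of $\HH$.
\item Its limit mixed Hodge structure at $p\in\Sb'$ is a substructure of that of $\HH$.
\end{itemize}
The depth $k=n-m$ is constant on $S'$. Let $\TT$ be the smallest rational subvariation of $\Gr^W_m\KK$ containing the part of type $(m,0)$, with its induced lattice. This is a Calabi-Yau variation of weight $m$ on $S'$. Its Hodge bundle is $\lambda|_{\Sb'}$, since both are dual to $\Gr^0_F$. It therefore satisfies our standing assumptions. For very general $p\in S'$ we have $\TT_p=T_p$. The description of $T_p$ as a composition factor gives
\begin{equation}\label{eq:same}
T_p(\TT)\cong T_p(\HH)\qquad\text{for all }p\in\Sb'.
\end{equation}
The left side has weight at most $m$. Thus depth does not decrease under specialization.

We will see in Lemma \ref{lem:fibre} that $T_p$ depends, up to isomorphism, only on $b=\beta(p)$, so we may write $T_b$. The points of depth at least $k$ then form a closed subvariety $B_k\subset B$.

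\begin{definition}
A \emph{boundary component} is an irreducible component $Y$ of $B_k$, for some $k\geq1$. If $T_b$ has weight $m$ for very general $b\in Y$, we put $t(Y)=h^{m-1,1}(T_b)$.
\end{definition}

Every boundary component $Y$ is the image of the closure of a stratum $S'$. Applying \eqref{eq:rank} to the variation $\TT$ on $S'$ gives
\begin{equation}\label{eq:defect}
\df(\TT)=t(Y)-\dim Y.
\end{equation}
In particular $\dim Y\le t(Y)$. The main result is that the defect cannot increase on passing to the boundary.

\begin{theorem}\label{thm:main}
Every boundary component $Y$ of a Calabi-Yau variation $\HH$ satisfies
\[t(Y)-\dim Y\le\df(\HH).\]
\end{theorem}

\subsection{Sources}

Consider a family of Calabi-Yau $n$-folds over a punctured algebraic curve. After a finite base change it has a dlt model with reduced central fibre and trivial canonical class. The minimal strata of the central fibre are birational to one another \cite{Kol16}. They have canonical singularities and trivial canonical class, and any one of them is called a \emph{source}. We regard sources up to birational equivalence. Thus a source of dimension two is a K3 surface or an abelian surface.

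For a source $Z$ of dimension $m$, let $T(Z)$ be the smallest rational Hodge substructure containing $H^{m,0}$ in the middle cohomology of a resolution. We use the following result.

\begin{theorem}\label{thm:source}\cite[Theorem 6.31]{BFMT}
Let a family of Calabi-Yau manifolds be given on the complement of a smooth divisor in a smooth variety. After a finite base change and restriction to a dense open subset of the divisor, the sources form a family. The transcendental part of their middle cohomology is isomorphic to the variation $\TT$ on the divisor.
\end{theorem}

A \emph{source at} $b\in B$ will mean a source of the family over a curve that meets $S$ and passes through a point of $\beta^{-1}(b)$. By Theorem \ref{thm:source} it has $T(Z)\cong T_b$, and its dimension is $n$ minus the depth of $b$. For Tyurin degenerations of threefolds this is the Clemens-Schmid computation in \cite[Section 5.1]{DHT}. Theorem \ref{thm:A} is therefore a special case of Theorem \ref{thm:main}.

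\section{Periods near the boundary}\label{sec:periods}

\subsection{Flat sections along a fibre}

We first show that the spaces $I_p$ are constant along the fibres of $\beta$. The dual of $I_p$ is the minimal quotient used in \cite{BFMT}, where the same phenomenon is exploited; see also \cite{GGR}. We include a proof of the form that we need.

\begin{lemma}\label{lem:fibre}
Let $\Phi=\beta^{-1}(b)$. There are an analytic neighbourhood $U$ of $\Phi$ and a space $I$ of single-valued flat sections of $\HH_\QQ$ on $U\cap S$ such that $I=I_p$ for every $p\in\Phi$. The resulting mixed Hodge structure on $I$ does not depend on $p$.
\end{lemma}

\begin{proof}
Write $\Phi$ as a finite union of smooth connected locally closed subvarieties $X$, each contained in a stratum. Fix one of them, and restrict $\KK$ and $\TT$ to it.

The bundle $\lambda$ is torsion on the closure of $X$. By \eqref{eq:rank}, the map $\theta$ of $\TT|_X$ vanishes, so the line of type $(m,0)$ is flat. A rank one local subsystem of a polarizable integral variation has finite monodromy \cite[4.2.8]{Del}, \cite[Section 7]{Sch}. By our assumption on eigenvalues, this monodromy is trivial. Taking complex conjugates gives $\Gr^0_FH^0(X,\Gr^W_m\KK)\neq0$.

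Consider the exact sequence of mixed Hodge structures \cite{Sai}
\[H^0(X,W_m\KK)\longrightarrow H^0(X,\Gr^W_m\KK)\longrightarrow H^1(X,W_{m-1}\KK).\]
The variation $W_{m-1}\KK$ is equal to its own $F^1$. The same then holds for its logarithmic de Rham complex, and hence for its cohomology. It follows that $\Gr^0_FH^0(X,\KK)\ne0$.

For each $p\in X$, evaluation embeds $H^0(X,\KK)$ as a mixed Hodge substructure of $\KK_p$. So $I_p$ is the smallest substructure of $H^0(X,\KK)$ with $\Gr_F^0\ne0$. Thus the $I_p$ form a constant variation on $X$.

Next let $p$ lie in the closure of $X$, and approach it along a holomorphic arc in any local branch of $X$. The limit of $\KK$ along the arc is a substructure of the limit mixed Hodge structure at $p$, for a suitable choice of coordinates. It contains the constant variation just found, which must then equal $I_p$ by minimality. Hence the spaces $I_p$ form a local system on the whole of $\Phi$, with locally constant mixed Hodge structure. It is a subsheaf of $(j_*\HH_\QQ)|_\Phi$, where $j\colon S\to\Sb$ is the inclusion.

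It remains to see that this local system is trivial. Choose a nowhere vanishing section $\tau$ of some power $\lambda^{\otimes e}$ near $\Phi$. For a local flat section $v$ of our local system, the pairing $Q^{\otimes e}(\tau,v^{\otimes e})$ is a continuous function on an open subset of $\Phi$. On each $X$ it continues to a bounded single-valued holomorphic function, which is constant because $X$ is quasi-projective. So it is locally constant on $\Phi$.

Consequently each monodromy operator $g$ acts on $\Gr^0_FI_p$ by an $e$-th root of unity. The kernel of $g^e-1$ is then a substructure with $\Gr^0_F\ne0$, so $g^e=1$ on $I_p$. As $g$ is the restriction of a monodromy operator of $\HH$, we get $g=1$. Finally, sections of $j_*\HH_\QQ$ over the compact set $\Phi$ extend to a neighbourhood.
\end{proof}

\subsection{A norm estimate}

Near $p$, write $y_j=-\log|s_j|$ for $1\le j\le r$. The second part of the next lemma will provide tangent vectors of bounded Weil-Petersson length along which the periods over $I$ have a prescribed derivative.

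\begin{lemma}\label{lem:norm}
Let $p\in\Sb$ have depth $k$, and let $\Omega$ generate $\lambda$ near $p$.
\begin{enumerate}
\item Near $p$ we have $\|\Omega\|^2\le C(1+\sum y_j)^k$. On any region in which the ratios $y_i/y_j$ are bounded, the reverse inequality holds with another constant.
\item Let $\phi$ be a linear form on $T_{p,\CC}$ that vanishes on $F^2$, regarded as a linear form on $I_{p,\CC}$. There is a holomorphic section $u$ of $F^{n-1}$ near $p$ such that
\[Q(u(p),\cdot)|_{I_p}=\phi\qquad\text{and}\qquad\|u\|\le C\|\Omega\|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,r\}$, let $W^J$ be the weight filtration of $\sum_{j\in J}N_j$, centred at $0$. Its terms are rational substructures of the limit mixed Hodge structure at $p$. Let $k_J$ be the least integer with $F^n\subset W^J_{k_J}$, and put
\[R=\bigcap_JW^J_{k_J}.\]
This is a substructure containing $F^n$.

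The polarization defines a morphism of mixed Hodge structures $H\to I_p^*(-n)$. It sends $F^n$ to a nonzero subspace of the simple substructure $T_p^*(-n)$. Hence the image of $R$ contains $T_p^*(-n)$. By strictness, there is $u_0\in F^{n-1}\cap R_\CC$ with image $\phi$.

Use the frame of the Deligne extension given by $\exp(\sum z_jN_j)$, where $s_j=e^{2\pi iz_j}$. By the normal form of Cattani and Kaplan \cite[Section 2]{CK89}, the Hodge filtration in this frame is $e^{\Gamma(s)}F$. Here $\Gamma$ is holomorphic, $\Gamma(0)=0$, and $\Gamma(s)$ commutes with $N_j$ when $s_j=0$. Put
\[u=e^{\Gamma(s)}u_0.\]
After multiplication by a unit we may also assume that $\Omega=e^{\Gamma(s)}\Omega_0$, where $\Omega_0$ spans $F^n$. On the locus where $s_j=0$ for all $j\in J$, the operator $e^{\Gamma(s)}$ preserves $W^J$. So $u$ and $\Omega$ lie in $W^J_{k_J}$ there. It also follows that $k_J$ is the depth at a general point of that locus, and hence that $k_J\le k$.

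It suffices to work in the sector $y_1\ge\dots\ge y_r\gg0$. Write $W^j$ and $k_j$ for the data attached to $J=\{1,\dots,j\}$, so that $k_r=k$. Put $y_{r+1}=1$. The norm estimates of Cattani, Kaplan and Schmid \cite[Theorem 5.21]{CKS} and Kashiwara \cite[Section 3.4]{Kas85} give a decomposition $H_\CC=\bigoplus_{\ell\in\mathbb Z^r}H_\ell$, with $W^j_a=\bigoplus_{\ell_j\le a}H_\ell$, such that in our frame
\begin{equation}\label{eq:norm}
\|v\|^2\asymp\sum_\ell|v_\ell|^2\prod_{j=1}^r\Big(\frac{y_j}{y_{j+1}}\Big)^{\ell_j},
\end{equation}
uniformly in $v$. Set $\mu=\prod_j(y_j/y_{j+1})^{k_j}$.

Let $v$ be $u$ or $\Omega$. The terms of \eqref{eq:norm} with $\ell_j\le k_j$ for all $j$ are $O(\mu)$. For any other $\ell$, let $j$ be the first index with $\ell_j>k_j$. The holomorphic function $v_\ell$ vanishes on $s_1=\dots=s_j=0$, so it is $O(e^{-y_j})$. On the other hand, the product in \eqref{eq:norm} is at most $\mu$ times a power of $y_j$. So these terms are also $O(\mu)$, and $\|v\|^2\le C\mu$.

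For the lower bound, we claim that the component of $\Omega_0$ in $H_{(k_1,\dots,k_r)}$ is nonzero. Otherwise $\Omega_0$ would lie in $\sum_jW^j_{k_j-1}$. But this is a sum of substructures with $F^n=0$, so it has $F^n=0$ too. This proves the claim, and hence $\|\Omega\|^2\asymp\mu$ near $p$. Both assertions follow.
\end{proof}

\section{The maximum principle}\label{sec:max}

We begin with the essential case of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:key}
If $\beta$ is birational and $Y$ is an irreducible component of $B_1$, then $t(Y)-\dim Y\le\df(\HH)$.
\end{proposition}

\begin{proof}
Put $c=\df(\HH)$, and suppose for a contradiction that $t(Y)\ge\dim Y+c+1$.

\emph{Step 1: the periods.} Let $k\geq 1$ be the generic depth of $Y$. Choose a stratum $S'$ with dense image in $Y$ and a very general point $p\in S'$, and put $b=\beta(p)$. Then $b$ is a smooth point of $Y$. It lies neither in $B_{k+1}$ nor in another component of $B_1$. Moreover $\TT_p=T_p$, and the map $\theta$ of $\TT$ has rank $\dim Y$ at $p$.

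Let $\Phi=\beta^{-1}(b)$ and take $I$ from Lemma \ref{lem:fibre}. Choose $\gamma\in I_\CC\setminus F^1$. The condition $Q(\Omega,\gamma)=1$ defines a generator $\Omega$ of $\lambda$ on a neighbourhood of $\Phi$. The linear form $Q(\Omega,\cdot)|_I$ is holomorphic there. Along $\Phi$ it takes a constant value $x_0$, because its kernel is $F^1I_\CC$. Put
\[x=Q(\Omega,\cdot)|_I-x_0.\]
This is a holomorphic map to $I^*_\CC$. As $\beta_*\mathcal O_{\Sb}=\mathcal O_B$, it descends to a neighbourhood of $b$ in $B$, and $x(b)=0$.

Near $p$ on $S'$, the space $I$ maps onto the fibres of $\TT$, and the image of the kernel of $x+x_0$ is $F^1\TT$. Thus $x$ determines $F^1\TT$ and its orthogonal complement, the Hodge line. So $x|_{S'}$ has rank at least $\dim Y$ at $p$. It follows that $x|_Y$ is an immersion at $b$.

The linear forms on $T_{b,\CC}$ that vanish on $F^2$ and on the image of $\gamma$ make up a subspace of $I^*_\CC$ of dimension $t(Y)$. By our supposition, it contains a subspace $P$ of dimension $c+1$ that meets the tangent space of $x(Y)$ at $0$ trivially. Choose a linear projection $G\colon I_\CC^*\to P$ that kills this tangent space. Fix a Hermitian norm on $I^*_\CC$. Then
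\begin{equation}\label{eq:second}
|Gx|=O(|x|^2)\qquad\text{on $Y$ near $b$}.
\end{equation}

\emph{Step 2: tangent vectors.} Let $S^\circ\subset S$ be the open set on which $\theta$ has its generic rank. We claim that there is a constant $C_0$ such that, at each point of $S^\circ$ close enough to $\Phi$, some tangent vector $\xi$ satisfies
\begin{equation}\label{eq:xi}
|G\,dx(\xi)|\ge\tfrac12,\qquad|dx(\xi)|\le2,\qquad\|\theta(\xi)\Omega\|^2\le C_0\|\Omega\|^2.
\end{equation}

Since $\Phi$ is compact, it suffices to prove this near one point $q\in\Phi$. Apply Lemma \ref{lem:norm}(2) to a basis of $P$. This gives sections $u_\phi$ of $F^{n-1}$ near $q$, depending linearly on $\phi\in P$. At a point of $S^\circ$ the cokernel of $\theta$ has dimension $c<\dim P$. So there are a unit vector $\phi\in P$ and a tangent vector $\xi$ with
\[\nabla_\xi\Omega\equiv u_\phi\mod\Omega.\]
Pairing with $\gamma$ gives $\nabla_\xi\Omega=u_\phi-Q(u_\phi,\gamma)\Omega$. Therefore
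\[dx(\xi)=Q(u_\phi,\cdot)|_I-Q(u_\phi,\gamma)(x+x_0).\]
The right side is holomorphic near $q$, is linear in $\phi$, and equals $\phi$ at $q$. This gives the first two inequalities in \eqref{eq:xi}. The third holds because $\theta(\xi)\Omega$ is the $(n-1,1)$ component of $u_\phi$.

\emph{Step 3: a barrier.} Choose a compact neighbourhood $D$ of $b$, contained in an affine open subset of $B$. We take it small enough that Step 2 applies over $D$, that $D\cap B_1=D\cap Y$, and that $D\cap B_{k+1}=\emptyset$. By \eqref{eq:second}, we may also assume that
\begin{equation}\label{eq:onY}
|Gx|^2\le\tfrac1{64}|x|^2\qquad\text{on }D\cap Y.
\end{equation}
Since $x|_Y$ is an immersion at $b$, we may further assume that $|x|\ge\eta$ on $\partial D\cap Y$, for some $\eta>0$.

Because $\beta$ is birational, the image of $\Sb\setminus S^\circ$ is a proper closed subset of $B$. Choose a nonzero regular function $g$ on our affine open set that vanishes on this image, scaled so that $|g|\le e^{-1}$ on $D$. Put
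\[A=\beta^{-1}(D)\setminus\{g=0\}\subset S^\circ,\qquad L=-\log|g|.\]
The function $L$ is pluriharmonic near $A$, and $L\ge1$ on $A$. In each chart we have $y_j\le L+O(1)$. So Lemma \ref{lem:norm}(1) and the compactness of $\beta^{-1}(D)$ give a constant $C_1$ with
\begin{equation}\label{eq:upper}
\log\|\Omega\|^2\le k\log L+C_1\qquad\text{on }A.
\end{equation}

Now take a general line through $p$ in a chart, and let $\Delta^*\subset A$ be a small punctured disc on this line, centred at $p$. On $\Delta^*$ the functions $y_j$ and $L$ are all comparable. After increasing $C_1$, Lemma \ref{lem:norm}(1) gives
\begin{equation}\label{eq:lower}
\log\|\Omega\|^2\ge k\log L-C_1\qquad\text{on }\Delta^*.
\end{equation}

\emph{Step 4: the maximum.} Fix $\varepsilon>0$ with $8\varepsilon C_0<1$ and $128\varepsilon C_1<\eta^2$. For $a>0$, define a function on $A$ by
\[\psi_a=|Gx|^2-\tfrac1{32}|x|^2+\varepsilon\log\|\Omega\|^2-aL.\]
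By \eqref{eq:upper} it tends to $-\infty$ as $L\to\infty$. It therefore attains its maximum at some point $p_a\in A$. For $\xi$ as in Step 2, equations \eqref{eq:curv} and \eqref{eq:xi} give
\[\partial\bar\partial\psi_a(\xi,\bar\xi)\ge\tfrac14-\tfrac18-\varepsilon C_0>0.\]
So $\psi_a$ has no local maximum in the interior of $A$, and $\beta(p_a)\in\partial D$.

Let $M(a)$ be the maximum of $\varepsilon k\log L-aL$ over real numbers $L>0$. It is attained at $L=\varepsilon k/a$. Since $k\geq1$, it tends to $\infty$ as $a\to0$. For small $a$ there are points of $\Delta^*$ with $L=\varepsilon k/a$. They tend to $p$, where $x$ vanishes. Evaluating $\psi_a$ at these points and using \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:value}
\psi_a(p_a)\ge M(a)-\varepsilon C_1-o(1).
\end{equation}

Let $p_0$ be a limit point of the $p_a$ as $a\to0$. By \eqref{eq:value}, $\|\Omega(p_a)\|\to\infty$. Lemma \ref{lem:norm}(1) then shows that $p_0$ has positive depth. Hence $\beta(p_0)\in\partial D\cap Y$. On the other hand, \eqref{eq:upper} and \eqref{eq:value} give
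\[|Gx(p_0)|^2-\tfrac1{32}|x(p_0)|^2\ge-2\varepsilon C_1.\]
By \eqref{eq:onY}, this implies $|x(p_0)|^2\le128\varepsilon C_1<\eta^2$. That contradicts the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $Y$ is a component of $B_1$. Then $\dim B>0$. Cut $\Sb$ by general very ample divisors until it has dimension $\dim B$, and restrict $\HH$. The new morphism $\beta$ is birational, onto a variety $B'$ with a finite surjection to $B$. The defect is unchanged, by \eqref{eq:rank}, and so are the Hodge structures $T_p$. Some component of $B'_1$ maps onto $Y$. It has the same dimension and the same invariant $t$, so Proposition \ref{prop:key} applies.

In general we use induction on the weight $n$. Let $Y$ be a component of $B_k$ that is not a component of $B_1$. It is strictly contained in a component $Y'$ of $B_1$, whose generic depth $k'$ satisfies $1\le k'<k$. Choose a stratum $S'$ with dense image in $Y'$. Its variation $\TT$ has weight $n-k'$. By \eqref{eq:defect} and the case already treated,
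\[\df(\TT)\le\df(\HH).\]
The variety $B'$ attached to $\TT$ has a finite surjection to $Y'$. By \eqref{eq:same}, the preimage of $B_k$ is $B'_{k-k'}$. Some component $Y''$ of $B'_{k-k'}$ therefore maps onto $Y$. Using \eqref{eq:same} again, together with the inductive hypothesis,
\[t(Y)-\dim Y=t(Y'')-\dim Y''\le\df(\TT)\le\df(\HH).\qedhere\]
\end{proof}

\begin{example}
The defect cannot be left out. Fix an elliptic curve $E_0$ and let $E$ vary over a modular curve. The variation $H^1(E)\otimes H^1(E_0)$ has weight $2$ and defect $1$. At a cusp $b$ we have $T_b\cong H^1(E_0)$. So the boundary component $Y=\{b\}$ has $t(Y)-\dim Y=1$.
\end{example}

\section{Boundary components as moduli spaces}\label{sec:moduli}

From now on we consider a complete family of Calabi-Yau $n$-folds. Let $Y$ be a boundary component, and let $S'$ be a stratum with dense image in $Y$. Theorem \ref{thm:main} says that the variation $\TT$ on $S'$ has defect zero. We write $m$ for its weight.

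\subsection{Deforming the source}

After blowing up $\Sb'$ we may assume that $S'$ is a divisor. Theorem \ref{thm:source} then gives a family of sources $Z_e$, over a smooth variety $E$ that dominates $S'$. Their transcendental cohomology is the pullback of $\TT$.

\begin{corollary}\label{cor:deform}
Suppose that the $Z_e$ can be chosen, up to birational equivalence, to form a polarized family of Calabi-Yau manifolds. Let $Z$ be a very general member.
\begin{enumerate}
\item Every sufficiently small deformation of $Z$ whose holomorphic volume form lies in $T(Z)_\CC$ is a source at a point of $Y$.
\item Suppose that $T(Z)_\CC$ contains the primitive part of $H^{m-1,1}(Z)$. Then the family of sources is complete. If some polarized deformation of $Z$ has a maximal degeneration, then $Y$ contains a maximal degeneration of the original family.
\end{enumerate}
\end{corollary}

\begin{proof}
In the Kuranishi space of $Z$, consider the analytic subspace on which the volume form lies in $T(Z)_\CC$. By the local Torelli theorem, its tangent space has dimension $h^{m-1,1}(T(Z))=t(Y)$. The classifying map from $E$ takes values in this subspace. Its differential has rank $t(Y)$, because $\df(\TT)=0$. Hence the subspace is smooth and the classifying map is a submersion onto it. This proves (1) and the first claim of (2).

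For the last claim, attach to a family the set of isomorphism classes of all its $T_p$. Under pullback this set can only shrink. It is unchanged under dominant pullback, since a dominant morphism extends to a surjection between suitable compactifications. Let $\mathcal H$ be the component of a Hilbert scheme that parametrizes the polarized deformations of $Z$. After a dominant base change, every family of such deformations is pulled back from $\mathcal H$. For a complete family the map to $\mathcal H$ may be taken to be dominant.

So every $T_p$ that occurs for deformations of $Z$ occurs for the family over $E$. By \eqref{eq:same}, it then occurs on $Y$. A degeneration is maximal exactly when $T_p$ has weight zero.
\end{proof}

\subsection{Sources of dimension at most two}

If $m=0$, then $t(Y)=0$ and $Y$ is a point. In the next two cases the period domain of $\TT$ is Hermitian symmetric.

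\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal D$ be the period domain of $\TT$. It is the upper half-plane if $m=1$, and the type IV domain of the quadratic space $T(Z)$ if $m=2$. In both cases its tangent space is $\Hom(T^{m,0},T^{m-1,1})$, and the differential of the period map is $\theta$.

Let $\Lambda$ be a neat arithmetic group containing the monodromy of $\TT$. By Borel's theorem \cite{Bor}, the period map extends to a morphism
\begin{equation}\label{eq:period}
\Sb'\longrightarrow(\Lambda\backslash\mathcal D)^*
\end{equation}
to the Baily-Borel compactification. It is surjective, because $\df(\TT)=0$. The ample automorphic line bundle pulls back to a power of $\lambda$. So \eqref{eq:period} and $\beta\colon\Sb'\to Y$ contract the same curves. Their Stein factorizations therefore have the same middle term, which is the required common finite cover.
\end{proof}

When $m=2$ and $\dim\mathcal D>0$, a very general point of $\mathcal D$ has only scalar Hodge endomorphisms. So the polarization of $\TT$ agrees up to a scalar with the intersection form of $Z$, and there is no ambiguity in the quadratic space used above.

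\begin{corollary}\label{cor:max}
If $m=1$, then $Y$ contains a maximal degeneration. If $m=2$, then $Y$ contains a maximal degeneration if and only if $T(Z)$ has a nonzero isotropic vector, where $Z$ is a very general source on $Y$. This holds whenever some source $Z_0$ on $Y$ has $\rank T(Z_0)\ge5$.
\end{corollary}

\begin{proof}
By \eqref{eq:same}, a point $p\in\Sb'$ has depth $n$ exactly when $T_p(\TT)$ has weight zero. This happens exactly when \eqref{eq:period} sends $p$ to a zero-dimensional cusp. Since \eqref{eq:period} is surjective, we only need to know whether such cusps exist.

They always do when $m=1$. When $m=2$ they correspond to isotropic lines in $T(Z)$. Finally, $T(Z_0)$ is a composition factor of a fibre or of a limit of $\TT$, so $\rank T(Z)\ge\rank T(Z_0)$. An indefinite rational quadratic form of rank at least five is isotropic, by Meyer's theorem.
\end{proof}

Thus a Calabi-Yau manifold of any dimension has a deformation with a maximal degeneration as soon as one of its sources is a K3 surface of Picard rank at most $17$, or an abelian surface of Picard rank $1$.

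\section{The threefold case}\label{sec:three}

\subsection{Tyurin degenerations}

For threefolds, the degenerations of depth $1$, $2$ and $3$ are usually said to have Type II, III and IV. All of their sources have dimension at most two, so Section \ref{sec:moduli} describes the whole boundary. Up to finite covers, each boundary component of a complete family is one of the following, where $\rho$ is the Picard rank of the very general source.
\[\begin{array}{lll}
\text{Type}&\text{Source}&\text{Boundary component}\\ \hline
\text{II}&\text{K3 surface}&\text{orthogonal Shimura variety of dimension }20-\rho\\
\text{II}&\text{abelian surface}&\text{orthogonal Shimura variety of dimension }4-\rho\\
\text{III}&\text{elliptic curve}&\text{modular curve}\\
\text{IV}&\text{point}&\text{point}
\end{array}\]
Our methods see only $T(Z)$, which does not distinguish an abelian surface from its Kummer surface. In Theorem \ref{thm:C}, if the very general source on $Y$ is abelian, then $Z'$ is understood to be its Kummer surface.

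Recall that the Dolgachev-Nikulin mirror lattice \cite{Dol} of a K3 surface with Picard lattice $M$ is $f^\perp/\mathbb Zf$. Here $f$ is a primitive isotropic vector of the transcendental lattice $M^\perp$, and the orthogonal complement of $f$ is taken in $M^\perp$. As in \cite[Section 4]{DHT}, we impose no further condition on $f$. A mirror lattice then exists exactly when the transcendental lattice is isotropic.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The given degeneration defines a point $b\in Y$ of depth $1$ with $T_b\cong T(Z)$. Depth does not decrease under specialization, so $Y$ has generic depth $1$. By Theorem \ref{thm:B},
\[\dim Y=\rank T(Z')-2=20-\rho(Z').\]
As in the proof of Corollary \ref{cor:max}, we have $\rank T(Z')\ge\rank T(Z)$. This proves (1). Statements (2) and (3) are Corollary \ref{cor:max}.
\end{proof}

\begin{corollary}\label{cor:orphan}
Suppose that a complete family of Calabi-Yau threefolds has no maximal degeneration. Then, up to finite covers, each of its boundary components is a point, a compact Shimura curve or a compact Shimura surface. Its K3 sources have Picard rank at least $18$.
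\end{corollary}

\begin{proof}
By Corollary \ref{cor:max}, every boundary component has $m=2$, and its quadratic space is anisotropic of rank $2$, $3$ or $4$.
\end{proof}

\begin{example}
The quintic threefold degenerates to the union of a hyperplane and a quartic, and to the union of a quadric and a cubic. The sources are K3 surfaces of degree $4$ and $6$. They sweep out boundary components of the largest possible dimension, $19$.

At the other extreme is the mirror of the intersection of two cubics in $\PP^5$ \cite[Example 6.1]{DHT}. Its Tyurin degeneration is an isolated boundary point, and its K3 surface has Picard rank $20$. In that example the Picard rank is forced by $h^{2,1}=1$. Theorem \ref{thm:C}(1) shows that an isolated boundary point with K3 source has Picard rank $20$ however many moduli the threefold has.
\end{example}

\subsection{Limitations}

Our results concern the degenerating manifold only, and do not construct the mirror fibration conjectured in \cite{DHT}. The maximal degenerations that we produce satisfy $N^n\neq0$. We have not verified the further conditions in Morrison's definition of maximally unipotent monodromy \cite{Mor}, which is the definition used in \cite{DHT}. The proof also depends on the growth of $\|\Omega\|$, so it says nothing about loci of depth zero, such as conifold loci.

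Finally, Corollary \ref{cor:orphan} leaves room for Tyurin degenerations that move without ever reaching a maximal degeneration. Their K3 surfaces would have no mirror, so they would be natural test cases for the non-commutative fibrations proposed in \cite[Section 6]{DHT}.

\begin{question}
Is there a Calabi-Yau threefold with a Tyurin degeneration whose boundary component is a compact Shimura curve or surface?
\end{question}

\end{document}
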